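\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathcal{C}}
\def\wt{\widetilde}
\def\ov{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{Failure of the Schoen--Simon estimate for\\ minimal hypersurfaces in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Schoen--Simon curvature estimate for embedded minimal disks has no analogue in $\R^4$. We construct embedded minimal $3$-balls in the unit ball, with boundary on the unit sphere and less than twice the volume of a flat ball, whose curvature blows up in the interior. We also show that, in a fixed convex body, embedded minimal $3$-balls can converge to two orthogonal hyperplanes. The examples come from a periodic minimal hypersurface of Choe and Hoppe. We prove that it has a lattice of Clifford cone singularities and that, once its ends are truncated, these can be smoothed independently of one another.
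\end{abstract}

\section{Introduction}

Schoen and Simon proved in \cite{ss} that, for embedded minimal disks, an area bound implies a curvature bound. Namely, if $M\subset B_1\subset\R^3$ is such a disk, with $0\in M$, $\partial M\subset\partial B_1$ and area at most $K$, then $|A|\le C(K)$ on the component of $M\cap B_{1/2}$ through the origin. Colding and Minicozzi \cite{cm} obtained versions for intrinsic balls, under a bound on the area or on $\int|A|^2$, and used them in their structure theory of embedded minimal disks. Bourni and Tinaglia \cite{bt} showed that embedded disks with bounded $\int|A|^2$ are still graphical away from the boundary when $H$ is merely small in $L^p$, $p>2$. Here we show that this principle is special to surfaces.

In what follows $B_r(X)$ is a closed Euclidean ball, $B_r=B_r(0)$, and $\omega_n$ is the volume of the unit ball of $\R^n$. We write $|M|$ for the volume of a hypersurface $M$, $\nu$ for its unit normal and $A$ for its second fundamental form. Points of $\R^4$ are written $X=(w,z)$, where $w=(a,b)$ and $z=(s,t)$, and we set
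\[
\Pi=\{a^2=b^2\},\qquad \C=\{a^2-b^2=2st\},\qquad V=\{0\}\times\Z^2 .
\]
Thus $\Pi$ is the union of two orthogonal hyperplanes and $\C$ is the cone over a Clifford torus.

Our main theorem states that in $\R^4$ neither the volume nor the $L^2$ norm of $|A|$ controls the curvature of an embedded minimal ball.

\begin{theorem}\label{ball}
There are smooth embedded minimal hypersurfaces $M_j\subset B_1\subset\R^4$, each diffeomorphic to a closed $3$-ball, such that $0\in M_j$, $\partial M_j\subset\partial B_1$,
\[
|M_j|<2\omega_3\qquad\text{and}\qquad \sup_j\int_{M_j}|A|^p<\infty\quad\text{for every }p\in[1,3),
\]
while the supremum of $|A|$ over the component of $M_j\cap B_{1/2}$ through the origin tends to infinity.
\end{theorem}

\begin{remark}
The hypersurfaces $(M_j\times\R^{n-3})\cap B_1$ are $n$-balls. By the monotonicity formula and Fubini's theorem, their volume is less than $2\omega_n$. Hence the estimate fails in $\R^{n+1}$ for every $n\ge3$.
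\end{remark}

The limit of the $M_j$ has two interior singular points. One might hope that embedded minimal balls of bounded volume at least converge smoothly away from a finite set, or a curve. The next theorem shows that in a convex body the singular set of the limit can have codimension one.

\begin{theorem}\label{planes}
Let $\Omega=\{|w|\le1,\ 0\le s+t\le1,\ 0\le s-t\le 1\}$. There are embedded minimal hypersurfaces $M_j\subset\Omega$ with $\partial M_j\subset\partial\Omega$, each a smooth manifold with corners homeomorphic to a closed $3$-ball, which converge as varifolds to $\Pi\cap\Omega$ with multiplicity one.
\end{theorem}

The local model for the blow-up is classical. The cone $\C$ has two smoothings $\Lambda^+$ and $\Lambda^-$, found by Alencar \cite{ale}. They describe the degeneration of Hsiang's minimal hyperspheres in $S^4$, see \cite{hs,car}. Both are open solid tori, so they do not contradict an estimate for balls. In $\R^3$, the maximum principle forces the components of a minimal disk in a smaller ball to be disks, and the proof in \cite{ss} uses this. In $\R^4$, a loop that is essential at a small scale may bound at a larger one. Our task is to make every loop bound while keeping the boundary on a convex hypersurface. For recent positive results in $\R^4$, which rest on the second homology, see Aryan--McWeeney \cite{am} and Aryan--McWeeney--Tinaglia \cite{amt}.

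We start from the doubly periodic hypersurface $\Sigma_0$, asymptotic to $\Pi$, that Choe and Hoppe \cite{ch} constructed by solving a Dirichlet problem and reflecting. We prove that its singular set is $V$ and that each singularity is modelled on $\C$. A different periodic minimal hypersurface with such singularities was recently found by Tkachev \cite{tk}. The key ingredient in both theorems is that we may choose between $\Lambda^+$ and $\Lambda^-$ freely at each point of $V$.

\begin{theorem}\label{glue}
Given $R\ge1$ there exists $\lambda_0>0$ such that the following holds. For every $\sigma\colon V\to\{+,-\}$ and every $\lambda\in(0,\lambda_0)$ there is a smooth, properly embedded minimal hypersurface $\Sigma_{\sigma,\lambda}\subset\{|w|\le R\}$ with boundary in $\{|w|=R\}$. As $\lambda\to0$, it converges to $\Sigma_0\cap\{|w|\le R\}$ away from $V$, and for each $v\in V$ the rescaling $\lambda^{-1}(\Sigma_{\sigma,\lambda}-v)$ converges to the smoothing of type $\sigma(v)$ of the tangent cone at $v$. The convergence is in $C^2_{loc}$, uniformly in $\sigma$ and $v$.
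\end{theorem}

The topology of $\Sigma_{\sigma,\lambda}$ is determined by the curve in which it meets the plane $\{w=0\}$. This curve is the integer grid with every crossing resolved as prescribed by $\sigma$, and we obtain a ball when it meets the relevant domain in a single arc. Taking it to be a spiral gives the following.

\begin{corollary}\label{cyl}
For every $R\ge1$ the convex domain $\{|w|<R\}$ contains a non-flat, properly embedded minimal hypersurface $M$ that is diffeomorphic to $\R^3$, has bounded curvature, and satisfies $|M\cap B_r(X)|\le3\omega_3r^3$ for all $X\in M$ and $r>0$.
\end{corollary}

Our $\lambda_0$ depends on $R$, and we cannot take $R=\infty$. Thus we do not decide whether a properly embedded minimal $\R^3$ in all of $\R^4$ with cubic volume growth must be flat.

\section{Some results on the geometry of $\Sigma_0$}

In this section we recall the construction of \cite{ch}, with barriers suited to our purposes, and we determine the singularities of $\Sigma_0$. We consider solutions of the minimal surface equation of the form $a=u(z,b)$. We repeatedly use the comparison principle: if $u_1\le u_2$ on the boundary of a domain and $\limsup(u_1-u_2)\le0$ at infinity, then $u_1\le u_2$. Let $Q=(0,1)^2$.

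\begin{lemma}\label{piece}
There is a unique solution $u\in C^\infty(Q\times\R)\cap C^0(\ov Q\times\R)$ such that $u=|b|$ on $\partial Q\times\R$ and $u-|b|\to0$ as $|b|\to\infty$. It is even in $b$, nondecreasing in $|b|$ and invariant under the symmetries of $Q$. On $Q\times\R$,
\begin{equation}\label{barrier}
0<u^2-b^2\le\min\Big\{\frac2{\pi^2}\sin\pi s,\ \frac2{\pi^2}\sin\pi t,\ 2st\Big\}.
\end{equation}
Moreover, $h(z)=u(z,0)^2$ satisfies $|\nabla h|\le4\sqrt2/\pi$.
\end{lemma}

\begin{proof}
Scherk's singly periodic surface gives a solution $S(s,b)\ge|b|$ over $0<s<1$, defined by
\[
\cosh(\sqrt2\pi S)=\cosh(\sqrt2\pi b)+2\sin\pi s .
\]
Expanding in power series we find $\pi^2(S^2-b^2)\le2\sin\pi s$. The subsolution $|b|$ and the supersolution $\min\{S(s,b),S(t,b)\}$ agree on $\partial Q\times\R$, and their difference tends to zero at infinity. Perron's method, with the interior gradient estimate \cite[Chapter 16]{gt}, gives a solution $u$ between them. Uniqueness and the symmetries follow by comparison. Since $\C$ is minimal, $\sqrt{b^2+2st}$ is also an upper barrier. Together with the strong maximum principle this proves \eqref{barrier}. For $b_0>0$, comparison on $\{b>b_0\}$ gives $u(z,2b_0-b)\le u(z,b)$, which is the monotonicity in $|b|$.

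For a square $Q'$ with sides parallel to the axes, let $u_{Q'}$ be the solution obtained from $u$ by dilation and translation. By comparison,
\begin{equation}\label{nested}
Q'\subset Q''\implies u_{Q'}\le u_{Q''}\ \text{ on }Q'\times\R .
\end{equation}
Dilating $Q$ about $z_1\in\ov Q$ we get $h(z_1+\tau(z-z_1))\ge\tau^2h(z)$ for $0<\tau\le1$, and hence $(z-z_1)\cdot\nabla h\le2h$. Taking $z_1=(0,t)$ and $z_1=(1,t)$ and using \eqref{barrier}, we obtain
\[
h_s\le\frac{2h}s\le\frac4\pi,\qquad -h_s\le\frac{2h}{1-s}\le\frac4\pi .
\]
The same bounds hold for $h_t$.
\end{proof}

Extend $u$ to be $\Z^2$-periodic in $z$. Call the point $(m,n)$, and the square $(m,n)+\ov Q$, even or odd according to the parity of $m+n$. We define
\[
\Sigma_0=\{|a|=u(z,b),\ z\text{ in an even square}\}\cup\{|b|=u(z,a),\ z\text{ in an odd square}\}.
\]
This is the orbit of the graph $P$ of $u$ over $\ov Q\times\R$ under the group generated by the rotations by $\pi$ about the planes $\{s=m,\,a=\pm b\}$ and $\{t=n,\,a=\pm b\}$. We identify $V$ with $\Z^2$. For $v\in V$, let $\iota_v$ be the translation by $v$, composed with the exchange of $a$ and $b$ if $v$ is odd. Then $\iota_v(\Sigma_0)=\Sigma_0$.

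The next lemma shows that the only singularities of $\Sigma_0$ are Clifford cones at the points of $V$.

\begin{lemma}\label{sing}
$\Sigma_0$ is a stationary varifold, and $\Sigma_0\setminus V$ is a connected, smooth, embedded minimal hypersurface. There is $\mu\in(0,1]$ such that, near the origin, $\Sigma_0$ is the normal graph over $\C$ of a function $\psi_0$ with $|\nabla^k\psi_0|\le C_k|X|^{1+\mu-k}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
As a minimal graph over a convex domain, $P$ is area minimizing and has volume at most $Cr^3$ in every ball of radius $r$. Consider a point of $\partial P$ with $w\ne0$ and $z\notin\Z^2$. Near it, $\partial P$ is a plane and $P$ lies in a right-angled wedge with that plane as its edge. By \cite{hsi}, $P$ is smooth up to the boundary there, and by Schwarz reflection $\Sigma_0$ is smooth there. Thus $\Sigma_0$ is smooth and minimal away from a locally finite union of lines. The volume bound and a cutoff argument show that it is stationary.

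We now compute the tangent cones of $P$ at the remaining points. Near each of them $\partial P$ is a cone. The blow-ups of $P$ therefore subconverge, as currents and as varifolds, to an area minimizing current $T$ bounded by this cone, see \cite[\S34]{si}. By symmetry there are three cases.

\emph{Case 1: $z=0$ and $a=b>0$.} By \eqref{barrier}, $T$ is supported in $\{a=b,\ s,t\ge0\}$. By the constancy theorem it is this set with multiplicity one. Four copies of $P$ meet at the point, so $\Sigma_0$ has density one there and is smooth by Allard's theorem \cite{al}.

\emph{Case 2: $w=0$, $s=0$ and $0<t<1$.} By \eqref{nested}, the blow-ups of $u$ increase to the supremum, possibly infinite, of the $u_{Q'}$ over all squares $Q'\subset\{s>0\}$. This supremum is invariant under dilations and under translations in $t$. Hence $T=T'\times\R$, where $T'\subset\R^3$ is a minimizing cone in the octant $\{s\ge0,\ a\ge|b|\}$, bounded by the two rays $\{s=0,\ a=|b|\}$. Away from its two boundary points, the link of $T'$ consists of great circles and of geodesic arcs joining these points. The only such curve in the octant is its side in $\{s=0\}$. So $T$ is $\{s=0,\ a\ge|b|\}$ with multiplicity one. Again four copies of $P$ meet at the point, the density is one, and $\Sigma_0$ is smooth.

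\emph{Case 3: the origin.} Now the blow-ups of $u$ increase to a homogeneous solution $U$ on $\{s,t>0\}\times\R$ with $|b|\le U\le\sqrt{b^2+2st}$. We show that $U=\sqrt{b^2+2st}$ by a rotation argument, like the one used for Lawson's surfaces in \cite{kw}. Put
\[
c=\frac{s+t}{\sqrt2},\qquad d=\frac{s-t}{\sqrt2},\qquad\text{so that}\qquad \C=\{a^2+d^2=b^2+c^2\}.
\]
On $\{a\ge|b|,\ c\ge|d|\}\setminus\{0\}$ consider
\[
\vartheta=\arg(a+ic)-\frac12\arccos\frac{b^2-d^2}{a^2+c^2}.
\]
This function is continuous, homogeneous of degree zero, and vanishes exactly on $\C$. Where $a>|b|$ and $c>|d|$ it is smooth, and its level sets are pieces of $\C$ rotated in the $(a,c)$-plane. On the graph of $U$ we have $\vartheta\ge0$, with equality on the boundary. A positive maximum would be attained at an interior point. By the strong maximum principle $\vartheta$ would then be a positive constant on the graph, contradicting its boundary values. So $\vartheta=0$ on the graph.

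It follows that the tangent cone of $\Sigma_0$ at the origin is $\C$, with multiplicity one. All Jacobi fields of the Clifford torus in $S^3$ come from rotations. Under this hypothesis, the theorem of Allard and Almgren \cite{aa} gives convergence to the tangent cone at a power rate, and Schauder estimates give the bounds on the derivatives. Finally, $\Sigma_0\setminus V$ is connected because the four copies of $P$ over two adjacent squares meet along the common edge.
\end{proof}

We also need to know the volume growth of $\Sigma_0$.

\begin{lemma}\label{vol}
$|\Sigma_0\cap B_r(X)|<2\omega_3r^3$ for every ball, and $n^{-1}\Sigma_0\to\Pi$ as varifolds when $n\to\infty$.
\end{lemma}

\begin{proof}
Compare $P\cap\{|b|\le r/\sqrt2\}$ with the graph of $|b|$ together with two vertical end pieces. This shows that the part of $\Sigma_0\cap\{|w|\le r\}$ over a unit square has volume at most $4r+C$. The corresponding part of $\Pi$ has volume $4r$. Summing over squares gives $|\Sigma_0\cap B_r(X)|\le2\omega_3r^3+O(r^2)$ as $r\to\infty$, and the monotonicity formula removes the error term. Equality for some $r$ would make $\Sigma_0$ conical outside $B_r(X)$, which is impossible since its singular set is $V$.

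By \eqref{barrier}, any limit of $n^{-1}\Sigma_0$ is supported in $\Pi$. By the bound above it has no mass on $\{w=0\}$ and has multiplicity at most one elsewhere. The multiplicity is at least one because each copy of $P$ is a graph over the whole of its prism.
\end{proof}

The following property will let us read off the topology of our examples. Suppose that a smooth hypersurface is invariant under the reflections $a\mapsto-a$ and $b\mapsto-b$, and is transverse to $\{a=0\}$ and to $\{b=0\}$. Then the quotients
\[
m_a=\frac{\nu\cdot e_a}a,\qquad m_b=\frac{\nu\cdot e_b}b
\]
extend smoothly across these hyperplanes. They vary continuously under $C^2$ perturbations that preserve the two symmetries.

\begin{definition}
Such a hypersurface is called \emph{monotone} if $m_am_b<0$ at every point.
\end{definition}

For example, $\C\setminus\{0\}$ is monotone, with $m_a=-m_b=1/|X|$.

\begin{lemma}\label{mono}
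$\Sigma_0\setminus V$ is monotone.
\end{lemma}

\begin{proof}
An invariant embedded hypersurface that is tangent to a mirror coincides with it locally, so $\Sigma_0\setminus V$ is transverse to both mirrors. Let $\nu$ point into the region given by $|a|>u(z,b)$ over even squares and by $|b|<u(z,a)$ over odd squares. By Lemma~\ref{piece}, the Jacobi field $\nu\cdot e_a$ is nonnegative on $\{a>0\}$, and it does not vanish identically on any component. The strong maximum principle and the Hopf lemma give $m_a>0$. In the same way $m_b<0$.
\end{proof}

\section{The singular points can be smoothed independently}\label{gluesection}

In this section we prove Theorem~\ref{glue}. The gluing in weighted spaces follows a standard scheme, cf.\ \cite{chs,jo}. What allows an arbitrary $\sigma$ is that we impose no boundary condition. As in Runge's approximation theorem, unique continuation then removes every obstruction.

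Let $x_1=\sqrt{a^2+d^2}$ and $x_2=\sqrt{b^2+c^2}$, so that $\C=\{x_1=x_2\}$. Alencar's hypersurface $\Lambda^+$ is the complete, smooth, embedded, $O(2)\times O(2)$-invariant minimal hypersurface whose profile curve in the $(x_1,x_2)$-quadrant starts at $(1,0)$ \cite{ale}. Exchanging $x_1$ and $x_2$ gives $\Lambda^-$. By Lemma~\ref{profile} in the appendix, both are monotone, and outside a compact set they are normal graphs over $\C$ of functions $\psi^\pm$ with
\begin{equation}\label{tail}
|\nabla^k\psi^\pm|\le C_k|X|^{-\frac12-k}.
\end{equation}
The smoothing of type $\pm$ and size $\lambda$ at $v$ is $\iota_v(\lambda\Lambda^\pm)$.

In this section $r$ denotes $|X|$ on $\Lambda^\pm$ and its dilations, and the distance to $V$ on all other hypersurfaces. We let $C^k_\delta$ be the weighted H\"older space whose norm $\|\xi\|_{k,\delta}$ is the supremum over $X$ of $r(X)^{-\delta}$ times the scale-invariant $C^{k,1/2}$ norm of $\xi$ in $B_{r(X)/2}(X)$. We write $L=\Delta+|A|^2$.

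The Laplacian of the Clifford torus has eigenvalues $2(m^2+n^2)$. The homogeneous Jacobi fields on $\C$ therefore have degrees $\gamma$ given by
\[
\gamma(\gamma+1)=2(m^2+n^2)-2,\qquad m,n\in\Z,
\]
and none of these has real part in $(1,2)$. We fix $\delta=1+\mu/2$. We use the following fact from the theory of elliptic operators with conical ends or conical points \cite{lm,mp}. On $\Lambda^\pm$, and on a compact manifold with smooth boundary and finitely many conical points as in Lemma~\ref{sing}, the operator $L\colon C^2_\delta\to C^0_{\delta-2}$ with Dirichlet boundary condition is Fredholm. Its range is the $L^2$-annihilator of the Jacobi fields in $C^2_{-1-\delta}$ that vanish on the boundary. The same holds for sections of a flat Hermitian line bundle.

By Lemma~\ref{nodecay} there are no such nonzero Jacobi fields on $\Lambda^\pm$. Hence $L$ has a bounded right inverse $G^\pm$ on $\Lambda^\pm$ and, by scaling, a right inverse of the same norm on $\lambda\Lambda^\pm$. The next lemma provides a right inverse on
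\[
Y_R=(\Sigma_0\setminus V)\cap\{|w|\le R\}.
\]
For $R\ge1$ we have $ab\ne0$ on $\partial Y_R$ by \eqref{barrier}. Lemmas~\ref{piece} and~\ref{mono} then show that $\Sigma_0$ meets $\{|w|=R\}$ transversally, in four smooth graphs over the $z$-plane.

\begin{lemma}\label{inverse}
For $R\ge1$, the operator $L\colon C^2_\delta(Y_R)\to C^0_{\delta-2}(Y_R)$ has a bounded right inverse $G^0$.
\end{lemma}

\begin{proof}
For $k\in\R^2/\pi\Z^2$, call a complex function $k$-periodic if translating it by $\ell\in2\Z^2$ multiplies it by $e^{ik\cdot\ell}$. We first find a right inverse $G_k$ on $k$-periodic functions. The $k$-periodic Dirichlet problem on $Y_{R+1}$ is Fredholm, and its range is the annihilator of a finite dimensional space $J$ of Jacobi fields. Since $Y_{R+1}$ is connected, no nonzero element of $J$ vanishes on $\{R<|w|<R+1\}$. Hence there are smooth $k$-periodic functions supported in this set that form a basis dual to a basis of $J$. Given $g$ on $Y_R$, we extend it to $Y_{R+1}$ by a bounded linear operator, and we subtract the combination of these functions that makes it annihilate $J$. We then solve the Dirichlet problem and restrict to $Y_R$. This defines $G_k$.

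The operators $e^{-ik\cdot z}Le^{ik\cdot z}$ act between fixed spaces of periodic functions and depend polynomially on $k$. By a Neumann series, $G_k$ can be chosen to depend smoothly on $k$ near any given value. Convex combinations of right inverses are right inverses, so a partition of unity on $\R^2/\pi\Z^2$ gives a smooth choice for all $k$.

Let $g$ be supported in $\{|z|\le3\}$, and set $g_k=\sum_\ell e^{-ik\cdot\ell}g(\cdot+\ell)$. Then $g_k$ is $k$-periodic and its mean over $k$ is $g$. The mean $\xi$ of $G_kg_k$ therefore solves $L\xi=g$. On $\{|z|\le3\}$, the translates $\xi(\cdot+\ell)$ are the Fourier coefficients of the smooth map $k\mapsto G_kg_k$. Their $C^2_\delta$ norms there are thus at most $C(1+|\ell|)^{-3}\|g\|_{0,\delta-2}$, which is summable in $\ell$. For general $g$ we use a periodic partition of unity, add the solutions and take the real part.
\end{proof}

We are now ready to prove Theorem~\ref{glue}. The proof gives more information than the statement, and we record it in Remark~\ref{extra}.

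\begin{proof}[Proof of Theorem~\ref{glue}]
Constants may depend on $R$, but not on $\sigma$ or $\lambda$. Let $\rho=\lambda^{1/2}$. We define $\wt\Sigma$ to be $Y_{R+1}$ outside the balls $B_{2\rho}(v)$, and to be $\iota_v(\lambda\Lambda^{\sigma(v)})$ in $B_\rho(v)$. In between, both are graphs over $\iota_v(\C)$, and we interpolate the two functions with a radial cutoff. By Lemma~\ref{sing} and \eqref{tail}, these functions have sizes $\rho^{1+\mu}$ and $\lambda^{3/2}\rho^{-1/2}\le\rho^{1+\mu}$ there, with the corresponding bounds on their derivatives. The mean curvature $\wt H$ of $\wt\Sigma$ is supported in these annuli, and so
\begin{equation}\label{error}
\|\wt H\|_{0,\delta-2}\le C\rho^{1+\mu-\delta}=C\lambda^{\mu/4}.
\end{equation}

\begin{claim}\label{uniform}
For small $\lambda$, the operator $L\colon C^2_\delta(\wt\Sigma)\to C^0_{\delta-2}(\wt\Sigma)$ has a right inverse $G$ with $\|G\|\le C$.
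\end{claim}

\begin{proof}[Proof of Claim~\ref{uniform}]
Let $\chi_v$ be a standard cutoff, equal to $1$ in $B_{\lambda^{3/4}}(v)$ and supported in $B_{2\lambda^{3/4}}(v)$, and let $\chi=1-\sum_v\chi_v$. Choose $\eta_v$ equal to $1$ on the support of $\chi_v$ and supported in $B_{\lambda^{5/8}}(v)$. Choose $\eta$ equal to $1$ on the support of $\chi$ and supported in $\{r\ge\lambda^{7/8}\}$. Taking $\eta_v$ and $\eta$ to be functions of $\log r/\log\lambda$, we can make their scale-invariant derivatives $O(1/|\log\lambda|)$.

On the support of $\eta_v$, $\wt\Sigma$ is a copy of $\lambda\Lambda^{\sigma(v)}$. On the support of $\eta$ we identify $\wt\Sigma$ with part of $Y_{R+1}$, using the graphs over the cones. Under this identification the two Jacobi operators differ by an operator of norm $O(\lambda^{3/16}+\rho^\mu)$. Set
\[
G'g=\eta\,G^0(\chi g)+\sum_v\eta_v\,G^{\sigma(v)}(\chi_vg).
\]
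The $\eta_v$ have disjoint supports, so $\|G'\|\le C$. The commutators of $L$ with $\eta$ and $\eta_v$ have norm $O(1/|\log\lambda|)$. Hence $\|LG'-I\|\le1/2$ for small $\lambda$, and we take $G=G'(LG')^{-1}$.
\end{proof}

By averaging, we may assume that $G$ commutes with the reflections in $a$ and $b$. The mean curvature of the normal graph of $\xi$ over $\wt\Sigma$ is $\wt H+L\xi+\mathcal Q(\xi)$. The hypersurface $\wt\Sigma$ has uniformly bounded geometry at the scale $r$, and $r^{\delta-1}\le C$ because $\delta>1$. Therefore, if $\xi_1,\xi_2$ have small norm,
\[
\|\mathcal Q(\xi_1)-\mathcal Q(\xi_2)\|_{0,\delta-2}\le C\big(\|\xi_1\|_{2,\delta}+\|\xi_2\|_{2,\delta}\big)\|\xi_1-\xi_2\|_{2,\delta}.
\]
By \eqref{error} and the contraction principle, the map $\xi\mapsto-G(\wt H+\mathcal Q(\xi))$ has a fixed point that is even in $a$ and $b$ and satisfies $\|\xi\|_{2,\delta}\le C\lambda^{\mu/4}$. In particular,
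\begin{equation}\label{small}
r^{-1}|\xi|+|\nabla\xi|+r|\nabla^2\xi|\le C\lambda^{\mu/4}.
\end{equation}
Since $\wt\Sigma$ has a tubular neighborhood of width comparable to $r$, the graph of $\xi$ is embedded. It is minimal, and hence smooth in its interior. We let $\Sigma_{\sigma,\lambda}$ be its intersection with $\{|w|\le R\}$. The convergence statements follow from \eqref{small}.
\end{proof}

\begin{remark}\label{extra}
For small $\lambda$, the following hold.
\begin{itemize}
\item[(i)] $\Sigma_{\sigma,\lambda}$ is monotone, with $|m_a|,|m_b|\ge(Cr)^{-1}$ and $|A|\le C/r\le C/\lambda$.
\item[(ii)] Its boundary consists of four graphs over the $z$-plane, on which $ab\neq0$.
\item[(iii)] $|\Sigma_{\sigma,\lambda}\cap B_\varrho(v)|\le C\varrho^3$ for $v\in V$ and $\varrho\le1$. In particular, the convergence to $\Sigma_0$ also holds in the sense of varifolds.
\end{itemize}
\end{remark}

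Indeed, the bounds in (i) in terms of $r$ hold on $\C$. They hold on $Y_{R+1}$ and on $\Lambda^\pm$ by monotonicity, compactness and convergence to $\C$. They persist on $\wt\Sigma$, and then on $\Sigma_{\sigma,\lambda}$ by \eqref{small}. Properties (ii) and (iii) pass from $\wt\Sigma$ to $\Sigma_{\sigma,\lambda}$ in the same way. Note also that, viewing $\xi$ as a normal vector field, we may average $G$ over any larger finite group of symmetries of $\wt\Sigma$. Then $\Sigma_{\sigma,\lambda}$ inherits these symmetries.

\section{The topology of $\Sigma_{\sigma,\lambda}$ in terms of a plane curve}

In this section we prove Theorems~\ref{ball} and~\ref{planes} and Corollary~\ref{cyl}. We write $\Sigma=\Sigma_{\sigma,\lambda}$, with $\lambda$ small, and
\[
\Gamma=\{z:(0,z)\in\Sigma\}.
\]
By symmetry, $\nu$ is parallel to the $z$-plane where $w=0$, so $\Gamma$ is a smooth curve. It is the normal graph of $\xi$ over $\wt\Sigma\cap\{w=0\}$. Thus \eqref{small} and Lemma~\ref{profile}(ii) give the following description.

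Away from $\Z^2$, the curve $\Gamma$ converges in $C^1$ to the grid $\{s\in\Z\}\cup\{t\in\Z\}$. Near $v\in\Z^2$ it consists of two arcs. Let $\ell_v$ be the diagonal through $v$ with direction $(1,-1)$ if $\sigma(v)=+$, and with direction $(1,1)$ if $\sigma(v)=-$. Each arc crosses $\ell_v$ once, transversally, and
\begin{equation}\label{sector}
\text{the arcs lie in the two opposite open sectors of half-angle $\tfrac{3\pi}8$ about $\ell_v$.}
\end{equation}
So type $+$ joins the western edge at $v$ to the northern one, and the eastern edge to the southern one. Type $-$ joins west to south and east to north.

The next lemma shows how to recover $\Sigma$ from $\Gamma$.

\begin{lemma}\label{fibers}
There is a continuous function $f\colon\R^2\to\R$, with zero set $\Gamma$ and smooth away from $\Gamma$, such that the following hold.
\begin{itemize}
\item[(i)] The map $X\mapsto(z,|w|^2)$ is a homeomorphism from $\Sigma\cap\{a,b\ge0\}$ onto $\{(z,\tau):|f(z)|\le\tau\le R^2\}$. On $\Sigma$ we have $ab=0$ exactly where $|w|^2=|f(z)|$, and there $a^2-b^2=f(z)$. Where $ab\ne0$, the map is a local diffeomorphism.
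\item[(ii)] Let $K\subset\R^2$ be compact and let $\kappa\colon K\to[0,R^2]$ be continuous. Then $\Sigma\cap\{z\in K,\ |w|^2\le\kappa(z)\}$ deformation retracts onto two copies of
\[
W=\{z\in K:|f(z)|\le\kappa(z)\}
\]
glued along $\Gamma\cap K$.
\item[(iii)] As $\lambda\to0$, we have $|f|\le2/\pi^2+o(1)$ and, away from $\Gamma$, $|\nabla f|\le4\sqrt2/\pi+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The signed distance to $\Sigma$ is even in $a$ and $b$. By Whitney's theorem \cite{wh}, it is locally of the form $\Phi(\alpha,\beta,z)$, where $\alpha=a^2$, $\beta=b^2$ and $\Phi$ is smooth. On $\Sigma$, the derivatives $\Phi_\alpha=m_a/2$ and $\Phi_\beta=m_b/2$ have opposite signs. Hence, for fixed $z$, the image of $\Sigma$ in the triangle $\{\alpha,\beta\ge0,\ \alpha+\beta\le R^2\}$ is a disjoint union of arcs of positive slope. Each of them starts on $\{\alpha\beta=0\}$ and ends on $\{\alpha+\beta=R^2\}$. By Remark~\ref{extra}(ii) there is exactly one such arc. Let $f(z)$ be the value of $\alpha-\beta$ at its starting point. Then $f$ is bounded and has closed graph, so it is continuous. The map in (i) is a proper continuous bijection, and the rest of (i) follows from the implicit function theorem.

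For (ii), slide each point along its arc to the starting point, keeping $z$ and the signs of $a$ and $b$ fixed. This decreases $|a|$ and $|b|$, so it is continuous and preserves the set in question. Its image consists of the points with $z\in W$ and $w=\pm(\sqrt{f_+},\sqrt{f_-})$, where $f_\pm$ are the positive and negative parts of $f$.

For $\Sigma_0$, the corresponding function equals $h$ on even squares and $-h$ on odd squares, and $f$ converges to it uniformly. With \eqref{barrier}, this gives the first bound in (iii). Where $f>0$ we have $\Phi(f,0,z)=0$. So $f$ is smooth there, and
\[
|\nabla f|=\frac{2|\nu_z|}{|m_a|},
\]
where $\nu_z$ is the $z$-component of $\nu$ and the right side is evaluated at the starting point. Near $V$ this is at most $Cr$, by Remark~\ref{extra}(i). Away from $V$ it converges to the same expression on $\Sigma_0\cap\{b=0\}$, which is at most $4\sqrt2/\pi$ by Lemma~\ref{piece}. The case $f<0$ is the same.
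\end{proof}

We can now prove Theorem~\ref{ball}. We need a round ball whose intersection with $\Gamma$ is a single arc. The idea is to let the sphere pass through some of the singular points, and to smooth these so that $\Gamma$ turns back inside. We use that a compact contractible $3$-manifold is a ball, by the Poincar\'e conjecture \cite{mt}.

\begin{proof}[Proof of Theorem~\ref{ball}]
Take $R=2$ and $z_0=(\frac12,0)$. Let $B$ be the ball of radius $\sqrt5/2$ about $(0,z_0)$, and let $K$ be the disk of the same radius about $z_0$. Let $\sigma=-$ at $(1,1)$ and $(0,-1)$, and $\sigma=+$ at all other points.

\begin{claim}\label{arc}
For small $\lambda$, $\Gamma\cap K$ is a single arc. It meets $\partial K$ only at its endpoints, and it does so transversally.
\end{claim}

\begin{proof}[Proof of Claim~\ref{arc}]
The grid meets $K$ in the boundary of the rectangle $[0,1]\times[-1,1]$ and in the diameter $\{t=0\}$. The four corners of the rectangle lie on $\partial K$. At each corner $v$, our choice of $\sigma$ makes $\ell_v$ the bisector of the corner. This bisector makes the angle $\arctan\frac13<\frac\pi8$ with the normal to $\partial K$. By \eqref{sector}, in a fixed small neighborhood of $v$ one arc of $\Gamma$ lies in the interior of $K$ and joins the two sides of the rectangle, while the other lies outside $K$. Entering $K$ from the left along $\{t=0\}$, the curve $\Gamma$ therefore passes successively near
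\[
(0,0),\ (0,1),\ (1,1),\ (1,0),\ (0,0),\ (0,-1),\ (1,-1),\ (1,0),
\]
and leaves to the right along $\{t=0\}$. This accounts for every edge in $K$.
\end{proof}

We apply Lemma~\ref{fibers}(ii) with $\kappa=\frac54-|z-z_0|^2$. Then $W=\{F\le\frac54\}$, where $F=|f|+|z-z_0|^2$. Since
\[
1+\frac2{\pi^2}<\frac54\qquad\text{and}\qquad\frac{4\sqrt2}\pi<2,
\]
Lemma~\ref{fibers}(iii) shows that $F<\frac54$ for $|z-z_0|\le1$, and that $F$ increases at a definite rate along rays from $z_0$ for $|z-z_0|\ge1$. Hence $W$ is a star-shaped closed disk. Thus $\Sigma\cap B$ deformation retracts onto two disks glued along an arc, and it is contractible.

Next we check that $\Sigma$ is transverse to $\partial B$. Where $ab\ne0$, this follows from Lemma~\ref{fibers}(i). A tangency with $ab=0$ and $w\ne0$ would give a critical point of $F$ on $\{F=\frac54\}\setminus\Gamma$, and there is none. A tangency with $w=0$ would make $\Gamma$ tangent to $\partial K$, contrary to Claim~\ref{arc}. So $\Sigma\cap B$ is a smooth, compact, contractible $3$-manifold with boundary, and hence a ball.

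The involution $(a,b,s,t)\mapsto(b,a,1-s,-t)$ preserves $\wt\Sigma$. It fixes $(0,z_0)$ and reverses the normal there. Including it among the symmetries, we get $\xi(0,z_0)=0$, that is, $z_0\in\Gamma$. The part of $\Gamma$ that runs from $z_0$ to the diagonal $\ell_{(0,0)}$ stays within distance $\frac12+o(1)<\sqrt5/4$ of $z_0$. At its end $|A|\ge(C\lambda)^{-1}$, by \eqref{small} and because the profile of $\Lambda^+$ has curvature $\frac12$ at its starting point. By Lemma~\ref{vol} and Remark~\ref{extra}(iii), $|\Sigma\cap B|<2\omega_3(\sqrt5/2)^3$ for small $\lambda$. Finally, Remark~\ref{extra}(i) and (iii) bound $\int_{\Sigma\cap B}|A|^p$ independently of $\lambda$ when $p<3$. Rescaling $B$ to $B_1$ and letting $\lambda=\lambda_j\to0$ proves the theorem.
\end{proof}

The sides of a square can pass through many more lattice points, and this leads to Theorem~\ref{planes}.

\begin{proof}[Proof of Theorem~\ref{planes}]
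Let $n$ be odd, $R=n$ and $K=\{0\le s+t\le n,\ 0\le s-t\le n\}$, so that $n\Omega=\{|w|\le n,\ z\in K\}$. The grid meets $K$ in a connected graph, and it meets $\partial K$ only at lattice points. The corners $(0,0)$ and $(n,0)$ have degree one, and the other two corners are not on the grid. The remaining lattice points of $\partial K$ have degree two, and the interior ones have degree four.

At each point of degree two we choose the type that joins its two edges. By \eqref{sector}, this arc of $\Gamma$ is interior to $K$ and the other arc lies outside $K$. At each corner $v$ of degree one, $\ell_v$ contains a side of $K$, and $\Gamma$ leaves $K$ once, transversally through this side. So, for any choice of the remaining types, $\Gamma\cap K$ consists of one arc and some closed curves. Choose the types to minimize the number of closed curves. If there were any, then by connectedness two different components would pass near the same interior lattice point. At least one of them is closed, so changing the type at that point would merge them. Hence $\Gamma\cap K$ is a single arc.

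By Lemma~\ref{fibers}(ii) with $\kappa=n^2$ and $W=K$, the set $\Sigma\cap n\Omega$ is contractible. The projection of $\Sigma$ to the $z$-plane is a submersion where $w\ne0$, by monotonicity. Together with Lemma~\ref{fibers}(i) and the transversality of $\Gamma$, this shows that $\Sigma\cap n\Omega$ is a manifold with corners. It is therefore homeomorphic to a ball. If $\lambda=\lambda_n$ tends to zero fast enough, then $n^{-1}\Sigma\cap\Omega$ converges to $\Pi\cap\Omega$, by Remark~\ref{extra}(iii) and Lemma~\ref{vol}.
\end{proof}

We finally consider the whole of $\Sigma$.

\begin{proof}[Proof of Corollary~\ref{cyl}]
Call two even squares adjacent if they share a corner. This makes them the vertices of a square lattice, so there is a spiral path that starts at one of them and visits each exactly once. At the corners crossed by this path we choose the type that leaves the two even squares connected. At all other corners we choose the type that separates them. Then $\Gamma$ is the boundary of a half-infinite chain of squares, so it is a single properly embedded line, and $f$ has opposite signs on its two sides.

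Let $M=\Sigma\cap\{|w|<R\}$. By Lemma~\ref{fibers}(i), $M$ is made of four copies of $\R^2\times[0,1)$, indexed by the signs of $a$ and $b$. Copies that differ in the sign of $b$ are glued along $\{f\ge0\}\times\{0\}$, and copies that differ in the sign of $a$ are glued along $\{f\le0\}\times\{0\}$. The graph $\{s=a^2-b^2\}$ has the same description, with $s$ in place of $f$. By the Schoenflies theorem, $M$ is homeomorphic to this graph. It is therefore diffeomorphic to $\R^3$.

The curvature of $M$ is bounded by Remark~\ref{extra}(i). For $r\ge\frac12$ and small $\lambda$, the volume bound follows from Lemma~\ref{vol} and the uniform convergence to $\Sigma_0$. It also holds for the full graph of $\xi$, whose boundary lies outside $\{|w|\le R+\frac12\}$. The monotonicity formula then gives the bound for $r<\frac12$.
\end{proof}

\section{Appendix}

In this appendix we prove the two facts about Alencar's hypersurface that were used above. The phase plane analysis goes back to \cite{ale}. We repeat it because we need the explicit angle in \eqref{sector}.

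Parametrize the profile of $\Lambda^+$ by arc length, and write
\[
(x_1,x_2)=r(\cos\varphi,\sin\varphi),\qquad (x_1',x_2')=(\cos\theta,\sin\theta).
\]
The curve starts at $(1,0)$ with $\theta=\pi/2$, and minimality is the equation
\begin{equation}\label{ode}
\theta'=\frac{\cos\theta}{x_2}-\frac{\sin\theta}{x_1}.
\end{equation}

\begin{lemma}\label{profile}
The profile of $\Lambda^+$ has the following properties.
\begin{itemize}
\item[(i)] $\theta'=-\frac12$ at the starting point, and $0<\theta<\pi/2$ afterwards. In particular, $\Lambda^\pm$ are monotone.
\item[(ii)] $\varphi>0$ after the starting point, $\varphi\to\pi/4$, and $\sup\varphi<3\pi/8$.
\item[(iii)] The estimate \eqref{tail} holds, and $X\cdot\nu$ is not $o(r^{-1/2})$.
\end{itemize}
\end{lemma}

\begin{proof}
At the starting point $\cos\theta/x_2\to-\theta'$, so \eqref{ode} gives $\theta'=-\frac12$. Afterwards, \eqref{ode} gives $\theta'>0$ if $\theta=0$ and $\theta'<0$ if $\theta=\pi/2$, so neither value is reached. Since $m_a=\sin\theta/x_1$ and $m_b=-\cos\theta/x_2$ on $\Lambda^+$, this proves (i). It also shows that $x_1$ and $x_2$ increase and that $r\to\infty$.

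Let a dot denote $r$ times the derivative with respect to arc length. Then
\[
\dot\varphi=\sin(\theta-\varphi),\qquad \dot\theta=\frac{2\cos(\theta+\varphi)}{\sin2\varphi},\qquad \dot r=r\cos(\theta-\varphi),
\]
and $E=\sin2\varphi\,\cos(\theta-\varphi)$ satisfies
\[
\dot E=3\sin2\varphi\,\sin^2(\theta-\varphi)\ge0 .
\]
Hence the orbit $(\varphi,\theta)$ eventually stays in a compact set on which the system is smooth, and its limit set is an invariant subset of $\{\theta=\varphi\}$. The only such set is the point $(\pi/4,\pi/4)$. The linearization there has eigenvalues $(-3\pm i\sqrt7)/2$, so the orbit spirals into this point at a distance comparable to $r^{-3/2}$. Since $X\cdot\nu=r\sin(\theta-\varphi)$, this gives (iii).

In particular, $\varphi$ reaches $\pi/4$. When it first does so, $E=\cos(\theta-\pi/4)>1/\sqrt2$ by (i). From then on $\sin2\varphi\ge E$ stays above this value of $E$, which proves (ii).
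\end{proof}

\begin{lemma}\label{nodecay}
A Jacobi field on $\Lambda^\pm$ that is $O(r^{-2})$ vanishes identically.
\end{lemma}

\begin{proof}
It suffices to consider $\Lambda^+$. Expand the Jacobi field in a real Fourier series in the two angular variables. A coefficient $g$ of frequency $(m,n)$, with $m,n\ge0$, solves
\[
\frac{(x_1x_2\,g')'}{x_1x_2}+\Big(|A|^2-\frac{m^2}{x_1^2}-\frac{n^2}{x_2^2}\Big)g=0 .
\]
It is smooth up to the starting point, and it vanishes there if $n\ge1$. At infinity $g=O(r^{-2})$ and, by Schauder estimates, $g'=O(r^{-3})$.

If $m=n=0$, then $X\cdot\nu$ solves the same equation. The Wronskian of the two solutions, multiplied by $x_1x_2$, is constant and vanishes at the starting point. So $g$ is a multiple of $X\cdot\nu$, and $g=0$ by Lemma~\ref{profile}(iii).

Translations give the positive solutions $j=\sin\theta$ and $j=\cos\theta$, of frequencies $(m_0,n_0)=(1,0)$ and $(0,1)$ respectively. If $(m,n)\ne(0,0)$, choose one of them with $m_0\le m$ and $n_0\le n$. Then $y=g/j$ is smooth up to the starting point, and
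\[
(x_1x_2\,j^2y')'=x_1x_2\,j^2\Big(\frac{m^2-m_0^2}{x_1^2}+\frac{n^2-n_0^2}{x_2^2}\Big)y .
\]
Multiply by $y$ and integrate. The boundary terms vanish, since $x_2=0$ at the starting point and $j\to1/\sqrt2$ at infinity. Thus $y$ is constant, and it is zero because it decays.
\end{proof}

\end{document}
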